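# Exact normal forms for fast driven systems, and integrability of the averaged three-body problem near collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pinzari showed that a perturbed fast driven system has a normal form with an exponentially small remainder. We show that the remainder can be taken to be zero, under fewer assumptions and on a larger domain. We then turn to their application, the simply averaged planar three-body problem near its collision set. For all masses, angular momenta and energies, every orbit that comes close enough to this set collides in finite future or past time, and the Euler integral converges at the collision. Its limit is an exact first integral, real-analytic off a closed null set. We also find the sharp size of the variation of the Euler integral itself.

## 1. Description of the results

Let $(I,y,\psi)$ range in $\mathbb I\times\mathbb Y\times\mathbb T^m$, with $\mathbb I\subset\mathbb R^n$ open and $\mathbb Y$ a bounded open interval. Following Chen and Pinzari [3], a perturbed *fast driven system* is a vector field

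$$X=N+P,\qquad N=v(I,y)\,\partial_y+\omega(I,y)\,\partial_\psi,\qquad P=P_1\partial_I+P_2\partial_y+P_3\partial_\psi,$$

where $v$ does not vanish and $P=P(I,y,\psi)$ has a small size $\epsilon$.

The main theorem of [3] (Theorem A there, made quantitative in Theorem 2.1) assumes smallness conditions on $\omega$, $\partial\omega$, $\partial v$ and $P$. It provides coordinates in which the actions drift at a speed of order $e^{-C/\epsilon^2}$ at most. The estimate concerns the normalised actions: the example $\partial_y+\epsilon\partial_I$ shows that it cannot hold for the original ones. Our first result removes the drift.

**Theorem A.** *Assume the hypotheses of [3, Theorem 2.1], omitting the two on $\partial\omega$. Then a real-analytic change of coordinates, defined on a larger domain than in [3], turns $X$ exactly into $N$. In particular, the normalised actions are first integrals. On real domains the same holds in the class $C^\ell$, $\ell\ge1$, with no loss of derivatives and no condition on $\omega$ or $P_3$.*

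The quantitative statements are Theorems 2.1 and 2.2. They replace the Lie series of [3] with the classical rectification of a vector field [1]. What has to be proved is that the rectification exists, and is injective, on the whole domain.

The application needs more than rectification. The simply averaged planar three-body problem of [3] has the Hamiltonian

$$H=\frac{R^2}2+V(r,G)-\alpha U(r,G,g),\qquad V=\frac{(C-G)^2}{2r^2}-\frac\beta r,\qquad U=\frac1{2\pi}\int_0^{2\pi}\frac{d\ell}{\|\mathbf x'-\mathbf x(\ell)\|}. \tag{1}$$

The body $\mathbf x$ runs with mean anomaly $\ell$ on a Keplerian ellipse of semi-major axis $1$ and angular momentum $G\in[-1,1]$. The angle $g$ goes from $\mathbf x'$ to the aphelion, $r=\|\mathbf x'\|$, and $R$ is conjugate to $r$. The constant $C$ is the total angular momentum, and $\alpha>0$, $\beta$ are mass parameters.

Pinzari [11] found that $U$ depends on $(G,g)$ only through the *Euler integral*

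$$E=G^2+r\sqrt{1-G^2}\cos g .$$

We put

$$D:=E-r,\qquad L:=\log\frac1{|D|},\qquad \nu(r):=\sqrt{2/r-1}.$$

The potential is infinite on the *collision set* $\mathcal S=\{D=0,\ 0<r\le2\}$, where $\mathbf x'$ lies on the ellipse. For fixed $r<2$ this set is a figure-eight separatrix of $E$, with its saddle at $G=g=0$. At $r=2$ it shrinks to a point, which we call the *tip*.

Theorem B of [3] concerns a thin open set near the tip, at distance about $e^{-L}$ from $\mathcal S$. Its proof takes $|C|$ and $\beta$ exponentially small in $L$. It gains a factor $e^{-L^3/\mathrm{const}}$ in the drift of a normalised action, until the orbit leaves that set. We treat a full neighbourhood of $\mathcal S$, tip included, for all parameters. We follow the orbits up to the collision, and we obtain an exact integral.

**Theorem B.** *Fix $\alpha>0$, $\beta,C\in\mathbb R$, $\bar c>0$ and $0<r_-<2$. For $L_\star$ large enough, the following holds on*

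$$W:=\{|H|<\bar c,\ \ r_-<r<2+e^{-L_\star},\ \ |D|<e^{-L_\star}\}\setminus\mathcal S .$$

1. *The orbit of every point of $W$ reaches $\mathcal S$ at a finite time $t_*$. This time has the sign of $R$ if $D>0$, and the opposite sign otherwise. As $t\to t_*$, both $E$ and $r$ tend to a limit $J\in(0,2]$.*

2. *$J$ is a continuous first integral on $W$, and $J-E\to0$ as the initial point approaches $\mathcal S$. The set $\{J=2\}$ has measure zero. Outside it, $J$ is real-analytic and $dJ\wedge dH\ne0$.*

3. *For each $r_+<2$ there are $M,L_1$ such that, if initially $r\le r_+$ and $L\ge L_1$, then*
$$|t_*|\le MLe^{-L},\qquad |E(t)-E(0)|\le ML^{3/2}e^{-L}\quad\text{for all $t$ between $0$ and $t_*$}.$$

4. *An orbit with $J<2$ passes by the saddle infinitely many times before colliding. There are $Y\in\mathbb R$ and $\kappa>0$ such that, at the $n$-th passage,*
$$|R_n|=Y+2n\,\nu(J)+O(e^{-\kappa n^2}),\qquad J-E_n=\frac{1+o(1)}{J}\sqrt{\frac{\pi}{2\alpha\,\nu(J)}}\;D_nL_n^{3/2}.$$
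*Hence the order $L^{3/2}e^{-L}$ in item 3 is attained along every such orbit.*

A passage means a crossing of the section $\Sigma$ of Section 5.2. We do not claim that the constants in item 3 are uniform as $r_+\to2$. As in [3], the result concerns the averaged system only. In the true problem collision orbits have measure zero [15], so item 1 also marks a limit of the averaged model.

We close this section with related work. The normal form of [3] is reviewed in [13], and a version for damped oscillations is given in [14]. In both, the remainder is exponentially small. Fortunati and Wiggins [6] obtained exact normal forms for Hamiltonians whose perturbation decays in time.

Item 2 of Theorem B is an analogue, for (1), of Levi-Civita's integrability of the restricted problem near a collision [8], extended to space by Cardin and Guzzo [2]. Orbit crossings in the doubly averaged problem are treated in [7], and collisions with a fixed massive segment in [4].

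For (1), motions with $r>2$ are studied in [12], which also asks whether the separatrix splits and produces chaos. Di Ruzza and Pinzari [5] found symbolic dynamics near $\mathcal S$ numerically. By Theorem B, no orbit defined for all times meets $W$. Thus, for bounded energy and $r>r_-$, chaotic invariant sets stay a definite distance away from the separatrix.

## 2. An Exact Normal Form Theorem for fast driven systems

The notation of Sections 2.1–2.5 follows [3] and is used only there.

### 2.1 Norms

We use the maximum norm on $\mathbb C^n$ and $\mathbb C^m$, and the induced norms for derivatives. For $u=(r,\sigma,s)$, let $\mathbb P_u=\mathbb I_r\times\mathbb Y_\sigma\times\mathbb T^m_s$ be the product of the complex neighbourhoods with these radii. Let $\|\cdot\|$ be the supremum norm on $\mathbb P_u$.

Let $y_0$ be the midpoint of $\mathbb Y$, and $d:=\operatorname{diam}\mathbb Y_\sigma\ge2\sigma$. The set $\mathbb Y_\sigma$ is convex and lies within $d/2$ of $y_0$. Given weights $\rho,\tau,t>0$, put

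$$\varepsilon:=d\,\max\left\{\frac1\rho\Big\|\frac{P_1}v\Big\|,\ \frac1\tau\Big\|\frac{P_2}v\Big\|,\ \frac1t\Big\|\frac{P_3}v\Big\|\right\}.$$

### 2.2 The Exact Normal Form Theorem

**Theorem 2.1.** *Let $N$ and $P$ be real-analytic on $\mathbb P_u$, with $v$ nowhere zero. Assume that, for some $s_2>0$,*

$$\rho<\frac r2,\qquad \tau<e^{-s_2}\frac\sigma8,\qquad d\Big\|\frac{\partial_yv}v\Big\|\le s_2,\qquad 4d\Big\|\frac{\partial_Iv}v\Big\|\rho\le\tau, \tag{2}$$

$$t<\frac s3,\qquad d\Big\|\frac\omega v\Big\|\le t,\qquad \varepsilon\le1. \tag{3}$$

*Let $u_\star=(r-2\rho,\ \sigma-e^{s_2}\tau,\ s-3t)$. There is a real-analytic embedding $\Phi:\mathbb P_{u_\star}\to\mathbb P_u$ with $\Phi^*X=N$. It satisfies*

$$|\Phi_1-I|\le\tfrac35\varepsilon\rho,\qquad|\Phi_2-y|\le\varepsilon e^{s_2}\tau,$$

$$|\Phi_3-\psi|\le\min\Big\{2t,\ \varepsilon\Big(t+d\rho\Big\|\frac{\partial_I\omega}v\Big\|+de^{s_2}\tau\Big\|\frac{\partial_y\omega}v\Big\|\Big)\Big\}.$$

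**Remark 2.1 (Proof of Theorem A, analytic case).** Theorem 2.1 of [3] reduces $P$ by a factor $2^{-(p+1)}$, $p\ge1$, on the domain of radii $(r-8\rho,\sigma-8e^{s_2}\tau,s-10t)$. Its hypotheses include (2), $t<s/10$ and $d\|\omega/v\|<t/p$. The Fourier norms used there dominate ours, so its condition on $P$ gives $\varepsilon<e^{-s_2}/(33\sqrt p)$. Hence (3) holds too.

**Remark 2.2.** The bound on $\Phi_1$ is optimal up to the constant. For $N=\partial_y$ and $P=\epsilon\partial_I$, every conjugacy has $\partial_y\Phi_1=\epsilon$, and so $\sup|\Phi_1-I|\ge\frac7{16}\varepsilon\rho$.

### 2.3 The first integrals

**Lemma 2.1.** *Under (2)–(3), there is a real-analytic map $\Pi$ on $\mathbb P_{(r-\rho,\ \sigma,\ s-11t/10)}$ which is constant along the solutions of $X$ and equals $(I,\psi)$ on $\{y=y_0\}$.*

**Proof.** We have $\|P_2/v\|\le\tau/d\le1/16$. Starting at $(I,y,\psi)$, solve

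$$\frac{dI}{dy}=\frac{P_1}{v+P_2},\qquad\frac{d\psi}{dy}=\frac{\omega+P_3}{v+P_2}$$

along the segment from $y$ to $y_0$. The right-hand sides are bounded by $\frac{16}{15}\rho/d$ and $\frac{32}{15}t/d$. So $I$ and $\psi$ move by at most $\frac8{15}\rho$ and $\frac{16}{15}t$, and the solution reaches $y_0$ inside $\mathbb P_u$. Let $\Pi$ be its final value. It depends holomorphically on the starting point, and it does not change when that point moves along a solution. $\square$

### 2.4 Proof of the Exact Normal Form Theorem

Write $\sigma_\star=\sigma-e^{s_2}\tau$. For $I\in\mathbb I_{r-2\rho}$ and $\psi_0\in\mathbb T^m_{s-5t/2}$, consider

$$\frac{dq}{d\eta}=\frac{X(q)}{v(I,\eta)},\qquad q(y_0)=(I,y_0,\psi_0), \tag{4}$$

along the segments of $\mathbb Y_{\sigma_\star}$ issuing from $y_0$. Write $q=(I+a,\eta+b,q_3)$ and $\Lambda:=v(I+a,\eta+b)/v(I,\eta)$. Then

$$a'=\Lambda\,\frac{P_1}v(q),\qquad b'=\Lambda-1+\Lambda\,\frac{P_2}v(q),\qquad q_3'=\Lambda\,\frac{\omega+P_3}v(q).$$

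*Existence.* As long as $|a|\le\rho$ and $|b|\le e^{3s_2/4}\tau$, the segment from $(I,\eta)$ to $(I+a,\eta+b)$ lies in $\mathbb I_r\times\mathbb Y_\sigma$. Integrating $d\log v$ along it and using (2), we get

$$|\log\Lambda|\le\frac{\tau|a|}{4d\rho}+\frac{s_2|b|}d\le\frac1{64}+\frac{s_2e^{-s_2/4}}{16}<\frac18 .$$

Thus $|\Lambda|\le\frac65$ and $|\Lambda-1|\le\frac32|\log\Lambda|$. Since $|\eta-y_0|\le d/2$, it follows that

$$|a|\le\tfrac35\varepsilon\rho,\qquad|q_3-\psi_0|\le\tfrac65t,\qquad|b'|\le\frac{3s_2}{2d}|b|+\frac{3\varepsilon\tau}{2d}.$$

By Gronwall's inequality, $|b|\le\frac34\varepsilon e^{3s_2/4}\tau$. These bounds are strictly better than the assumed ones. So $q(\eta;I,\psi_0)$ exists for all $\eta\in\mathbb Y_{\sigma_\star}$, is holomorphic in all its arguments, and stays in the domain of $\Pi$.

*Conjugacy.* Define

$$\Phi(I,y,\psi):=q(y;I,\psi_0),\qquad\psi_0:=\psi-\int_{y_0}^y\frac{\omega}{v}(I,\eta)\,d\eta .$$

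This makes sense on $\mathbb P_{u_\star}$, because $|\psi_0-\psi|\le t/2$. The functions $I$ and $\psi_0$ are first integrals of $N$. So the derivative of $\Phi$ along $N$ is $v\,\partial_\eta q=X\circ\Phi$.

The bounds on $\Phi_1$ and $\Phi_2$ have been proved, and $|\Phi_3-\psi|\le\frac12t+\frac65t$. For the last bound, write

$$\Phi_3-\psi=\int_{y_0}^y\frac{\omega(I+a,\eta+b)-\omega(I,\eta)+P_3(q)}{v(I,\eta)}\,d\eta .$$

The integrand is at most $\frac65\big(\|\partial_I\omega/v\|\,|a|+\|\partial_y\omega/v\|\,|b|+\varepsilon t/d\big)$.

*Injectivity.* We have $\Pi\circ\Phi=(I,\psi_0)$. So two points with the same image share $I$ and $\psi_0$, and hence the solution of (4). Moreover $|b'|\le\frac3{16}+\frac65\cdot\frac1{16}<1$ on the convex set $\mathbb Y_{\sigma_\star}$, so $\eta\mapsto\eta+b(\eta)$ is injective. The two points therefore share $y$, and then $\psi$. An injective holomorphic map between manifolds of equal dimension is an embedding. $\square$

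### 2.5 The smooth case

Here $\mathbb I_r$ and $\mathbb Y_\sigma$ denote real neighbourhoods, and $\psi\in\mathbb T^m$.

**Theorem 2.2.** *Let $N$ and $P$ be $C^\ell$, $1\le\ell\le\infty$, with $v$ nowhere zero. Assume (2) and $\varepsilon\le1$, where $\varepsilon$ is now computed from $P_1$ and $P_2$ only. There is a $C^\ell$ embedding $\Phi$ of $\mathbb I_{r-2\rho}\times\mathbb Y_{\sigma_\star}\times\mathbb T^m$ with $\Phi^*X=N$. The components $\Phi_1,\Phi_2$ obey the bounds of Theorem 2.1.*

**Proof.** Repeat Sections 2.3–2.4 along real segments. The conditions involving $t$ served only to control $\psi$, which now lives on a compact manifold. Solutions of $C^\ell$ equations are $C^\ell$ in the data. The identity $\Pi\circ\Phi=(I,\psi_0)$ and the inequality $1+b'>0$ show that the differential of $\Phi$ is invertible. $\square$

The hypotheses of [3, Theorem 2.2] imply these. This completes the proof of Theorem A.

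### 2.6 Maps with an unbounded driving coordinate

In the application the driving coordinate tends to infinity, and we work with a return map. Given $I_0\in\mathbb R^n$, consider the complex domains

$$\mathcal D=\{|I-I_0|<\rho\}\times\{|\operatorname{Im}y|<\theta(\operatorname{Re}y-y_*)\}.$$

We allow ourselves to shrink $\mathcal D$ finitely many times, by decreasing $\rho,\theta>0$ and increasing $y_*$.

A quantity is *negligible* if it is $O(e^{-\kappa|y|^2})$ on some $\mathcal D$, for some $\kappa>0$. By Cauchy's estimates, derivatives of negligible holomorphic functions are negligible. A *near-translation by $v$* is a real-analytic map

$$(I,y)\mapsto(I,\ y+v(I))+\text{negligible}.$$

Composing near-translations adds the functions $v$. By the contraction principle, a near-translation by $v$ has an inverse on a smaller $\mathcal D$, which is a near-translation by $-v$.

The next statement is proved by the limit construction used for Fatou coordinates [9, §10].

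**Proposition 2.1.** *Let $T$ be a near-translation by $v$, with $v(I_0)>0$, and let $(I_j,y_j)=T^j(I,y)$. Then*

$$\Psi:=\lim_{j\to\infty}\big(I_j,\ y_j-jv(I_j)\big)$$

*exists on some $\mathcal D$ and is a near-translation by $0$. It conjugates $T$ to $(I,y)\mapsto(I,y+v(I))$.*

**Proof.** Take $\rho$ so small that, for $|I-I_0|<2\rho$, the map $T$ is defined, $\operatorname{Re}v\ge2\kappa'>0$ and $|\operatorname{Im}v|\le\frac\theta2\operatorname{Re}v$. Take $y_*$ large. By induction, $y_j$ stays in the sector, $\operatorname{Re}y_j\ge\operatorname{Re}y+j\kappa'$, and $|I_j-I_0|<2\rho$.

The $j$-th increment of the sequence defining $\Psi$ is then $O\big((j+1)e^{-\kappa(\operatorname{Re}y+j\kappa')^2}\big)$. The series of increments converges uniformly, and its sum is negligible. Shifting the index gives the conjugacy. $\square$

## 3. Coordinates for the averaged problem

From now on $M$ and $\kappa$ denote positive constants, which may change from line to line.

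### 3.1 The sphere of ellipses

Let $\xi=\sqrt{1-G^2}\cos g$ and $\eta=\sqrt{1-G^2}\sin g$. The ellipses, circular ones included, form the sphere $G^2+\xi^2+\eta^2=1$, with area form $dG\wedge dg$. We have

$$D=G^2-r(1-\xi)=(1-\xi)(1+\xi-r)-\eta^2. \tag{5}$$

Hence $D\le(1-r/2)^2$ for $r\le2$, and $D\le0$ for $r\ge2$.

We use the following known facts; see [11] and [3, §5]. The function $U$ is real-analytic off $\mathcal S$ and Poisson commutes with $E$. For $0<r<2$ we have $U=f(D,r)$, where

$$f=\frac1\pi\int_{-1}^1\frac{(1-ez)\,dz}{\sqrt{1-z^2}\,\sqrt{(1-ez)^2+2r(z-e)+r^2}},\qquad e=\frac r2-\sqrt{\Big(1-\frac r2\Big)^2-D}. \tag{6}$$

No estimate from [3] is used. Hamilton's equations give

$$\dot r=R,\qquad\dot D=-R(1-\xi)+\frac{(C-G)\eta}r,\qquad\dot R=-V_r+\alpha\big(f_r-(1-\xi)f_D\big), \tag{7}$$

the last one for $r<2$. The system is reversible under $(R,g,t)\to(-R,-g,-t)$.

### 3.2 The flow of $D$

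The Hamiltonian $D$ keeps $r$ fixed and generates, in a time $\tau$,

$$R'=1-\xi,\qquad G'=r\eta,\qquad\xi'=-2G\eta,\qquad\eta'=(2\xi-r)G. \tag{8}$$

Let $0<r<2$ and $\sigma:=\sqrt{r(2-r)}=r\nu$. The level $D=0$ consists of the saddle $\xi=1$ and of two homoclinic loops

$$\Gamma_j:\qquad G=\frac{j\sigma}{\cosh\sigma\tau},\qquad\xi=1-\frac{G^2}r,\qquad\eta=\frac{G'}r\qquad(j=\pm1).$$

Along either loop, $R$ increases by

$$\int_{-\infty}^{\infty}\frac{G^2}r\,d\tau=2\nu(r). \tag{9}$$

### 3.3 Coordinates at the saddle

Fix $r_0\in(0,2)$. For $r$ near $r_0$ and $\xi$ near $1$, put

$$p=\frac{\sqrt{1+\xi-r}\,G+\sqrt r\,\eta}{\sqrt{1+\xi}},\qquad q=\frac{\sqrt{1+\xi-r}\,G-\sqrt r\,\eta}{\sqrt{1+\xi}}.$$

These are analytic coordinates on the sphere, and $D=pq$ by (5). So (8) gives $p'=mp$ and $q'=-mq$, with $m=m(p,q,r)$ analytic. Linearising (8) shows that $m(0,0,r)=\sigma$. For real values, $1-\xi\asymp p^2+q^2$.

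The loop $\Gamma_j$ leaves the saddle along $\{q=0,\ jp>0\}$ and returns along $\{p=0,\ jq>0\}$. We fix $\gamma>0$ so small that, for complex $|p|,|q|\le2\gamma$ and $r$ near $r_0$, the chart is holomorphic, $|G|<1$ and $|m-\sigma(r_0)|<\sigma(r_0)/2$. The *box* is the set $|p|,|q|\le\gamma$.

## 4. The function $f(D,r)$

We need two properties of (6), both proved in Appendix A. The first describes the singularity away from the tip.

**Proposition 4.1.** *For each $r_0\in(0,2)$ there are functions $a,b$, real-analytic near $(0,r_0)$, such that*

$$f(D,r)=a(D,r)\log\frac1{|D|}+b(D,r),\qquad a(0,r)=\frac1{\pi\nu(r)} .$$

The second is uniform up to the tip.

**Proposition 4.2.** *There are $M,\epsilon_0>0$ such that, for $2-\epsilon_0<r<2$ and $-\epsilon_0<D<0$,*

$$|D|\,f_D\ge\frac1M\big(2-r+\sqrt{|D|}\big)^{-1/2},\qquad|f_{rD}|\le\frac{M f_D}{\sqrt{|D|}} .$$

## 5. The return map near the collision set

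We build a separatrix map in the usual way, by joining passages near the saddle to a regular transition; see [10]. Here the construction is carried out on a complex sector in $R$, which is what makes $J$ analytic.

Fix $r_0\in(0,2)$, an energy $c_0$, and a sign $\varsigma=\pm1$, which will be the sign of $D$. We use the language of Section 2.6, with $I=(r,c)$, $I_0=(r_0,c_0)$ and $y=R$.

### 5.1 Reduction of the energy

The main idea is to solve $H=c$ for $D$ rather than for $R$. Put $k(r):=\pi\nu(r)/(2\alpha)$.

**Lemma 5.1.** *On $\mathcal D\times\{|G|<2\}$ there is a real-analytic function*

$$\lambda=k(r)R^2+\lambda_1(r,c,R,G),$$

*with $\lambda_1$ and its first derivatives bounded, having the following property. At real points with $(r,c,R)\in\mathcal D$ and $\operatorname{sign}D=\varsigma$, the equation $H=c$ is equivalent to $D=\Delta$, where $\Delta:=\varsigma e^{-\lambda}$. The function $\Delta$ is negligible.*

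**Proof.** Let $w:=(R^2/2+V-c)/\alpha$. For $D=\varsigma e^{-\lambda}$ small, the equation $H=c$ reads

$$a(\varsigma e^{-\lambda},r)\,\lambda+b(\varsigma e^{-\lambda},r)=w .$$

Put $\lambda_0:=(w-b(0,r))/a(0,r)=kR^2+O(1)$. On a small $\mathcal D$, and for $|G|<3$, we have $\operatorname{Re}\lambda_0\ge\kappa|R|^2$. With $\lambda=\lambda_0+z$, the equation takes the form $z=O(|\lambda_0|e^{-\operatorname{Re}\lambda_0})$ on $|z|\le1$. By Rouché's theorem it has exactly one root there. The root is holomorphic in the parameters, and real when they are real. Cauchy's estimates bound the derivatives of $\lambda_1$.

At a real point of $\{H=c\}$ with $R$ large, $f$ is large, so $|D|$ is small. There $f$ is strictly monotone on each side of $D=0$. Hence there is no other real solution of sign $\varsigma$. $\square$

The functions $H-c$ and $K:=D-\Delta$ have the same regular zero set, so they have the same orbits on it. The equations of $K$ are

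$$\begin{gathered}r'=\Delta\lambda_R,\qquad R'=1-\xi-\Delta\lambda_r,\\ G'=r\eta,\qquad\xi'=-2G\eta-\Delta\lambda_G\,\eta,\qquad\eta'=(2\xi-r)G+\Delta\lambda_G\,\xi .\end{gathered}\tag{10}$$

They differ from (8) by $O(|R|^2|\Delta|)$. Comparing $r'$ with $\dot r=R$ gives

$$r'=\big(2kR+O(1)\big)D,\qquad\frac{dt}{d\tau}=\big(2k+O(1/R)\big)D. \tag{11}$$

### 5.2 The passage near the saddle

Inside $\{K=0\}$ and the box, consider the sections

$$\Sigma^j=\{q=\varsigma p,\ \ p=je^{-\lambda/2}\},\qquad\Xi^j=\{q=j\gamma,\ \ p=j\Delta/\gamma\},\qquad j=\pm1.$$

In both cases the equation for $p$ is a contraction of the disc $|p|\le\gamma$, as $p$ enters the right-hand side only through $G$. So each section is a real-analytic graph over $\mathcal D$, and we use $(r,c,R)$ as coordinates on it.

The real part of $\Sigma:=\Sigma^+\cup\Sigma^-$ is given by $|p|=|q|$. At real points of $\{K=0\}$ in the box,

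$$(p^2-q^2)'=\big(2m+O(R^2|D|^{1/2})\big)(p^2+q^2)>0. \tag{12}$$

So $\Sigma$ is transversal to the flow, and it is crossed at most once in each visit to the box.

Let $\varphi(p,r)$ be the value of $(1-\xi)/(mp)$ at $q=0$. This function is holomorphic and $O(p)$.

**Lemma 5.2.** *Let $(p^0,q^0,r^0,R^0)$ be a possibly complex point of $\{K=0\}$ over $\mathcal D$, with $|q^0|\le|p^0|\le\gamma$. Suppose $p^0=je^{s^0}$, with $s^0=O(|R^0|^2)$, and put $\mu:=|p^0q^0|^{1/2}$.*

*Then the solution of (10) through this point can be continued, as a function of $s=\log(jp)$, along the broken line from $s^0$ to $\operatorname{Re}s^0$ to $\log\gamma$. Along this line,*

$$\frac{ds}{d\tau}=m+O(\mu^{3/4}),\qquad|q|\le2\mu,\qquad|r-r^0|\le\mu,\qquad\Big|R-R^0-\int_{p^0}^p\varphi(x,r^0)\,dx\Big|\le\mu^{1/2}.$$

*The analogous statement holds backward in $\tau$, with $p$ and $q$ exchanged and the sign of the integral reversed.*

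**Proof.** The number $\mu$ is negligible and $|q^0|\le\mu$. On the broken line, $\mu\le|p|\le\gamma$.

Suppose that $|q|\le2\mu$, $|r-r^0|\le\mu$ and $|R-R^0|\le2\gamma\sup|\varphi|+1$ up to some point of the line. Up to that point, $\lambda$ differs from its initial value by $O(|R^0|)$. So the terms of (10) containing $\Delta$ are at most

$$M|R^0|^2e^{M|R^0|}\mu^2\le\mu^{7/4}.$$

This gives the formula for $ds/d\tau$, and then

$$\frac{dq}{ds}=-q+O(\mu^{7/4}),\qquad\frac{dr}{ds}=O(\mu^{7/4}),\qquad\frac{dR}{ds}=p\,\varphi(p,r^0)+O(\mu^{3/4}).$$

The line has length $O(|R^0|^2)=o(\mu^{-1/4})$, and $\operatorname{Re}s$ does not decrease along it. Integration gives $|q|\le\mu+o(\mu^{3/2})$, $r-r^0=o(\mu^{3/2})$, and the stated estimate for $R$. These bounds are strictly better than the assumed ones, so they hold on the whole line. The backward case is symmetric. $\square$

### 5.3 The return map

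**Proposition 5.1.** *The first return map $T$ of (10) to $\Sigma$ sends $\Sigma^j$ to $\Sigma^{\varsigma j}$, and it is a near-translation by $2\nu(r)$.*

*Moreover, every real point of $\{K=0\}$ over $\mathcal D$ next reaches $\Sigma$ after a positive $\tau$-time $O(R^2)$. Meanwhile $R$ varies by $O(1)$ and $r$ by a negligible amount.*

**Proof.** Apply Lemma 5.2 to the points of $\Sigma^j$, with $s^0=-\lambda/2$. The broken line depends continuously on the point, and small deformations of the path do not affect the end value. So the end value is holomorphic on $\mathcal D$, and it is real for real data. In the chart it is negligibly close to $(p,q)=(j\gamma,0)$.

For $r=r_0$, the solution of (8) starting at $(j\gamma,0)$ follows $\Gamma_j$. After a fixed time it crosses $\{q=j\gamma\}$ transversally, at $p=0$. By Gronwall's inequality and the implicit function theorem, the solution of (10) reaches $\Xi^j$ at a nearby complex time, holomorphic in the data. It differs negligibly from the corresponding solution of (8). We obtain a near-translation $T_+:\Sigma^j\to\Xi^j$ by some function $\nu_+(r)$.

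The backward form of Lemma 5.2 gives a near-translation $T_-:\Sigma^{\varsigma j}\to\Xi^j$ by some function $-\nu_-(r)$. For real $r$, the numbers $\nu_+$ and $\nu_-$ are the integrals of $1-\xi$ over the parts of $\Gamma_j$ before and after the point $(0,j\gamma)$. By (9), $\nu_++\nu_-=2\nu$. Hence $T=T_-^{-1}\circ T_+$ is a near-translation by $2\nu$. It is the first return by (12).

For the last statement, consider a real point. There are three cases.

- If it lies in the box and $|q|\le|p|$, Lemma 5.2 takes it to $|p|=\gamma$. From there it reaches $\Xi^\pm$ as above.
- If it lies outside the box, it is negligibly close to a compact arc of $\Gamma_\pm$. It then reaches $\Xi^\pm$ in bounded time.
- If it lies in the box and $|p|<|q|$, the backward form of Lemma 5.2 shows that it comes from $\Xi^\pm$. By (12), it has not crossed $\Sigma$ since.

In each case the orbit then runs along the arc from $\Xi^\pm$ to $\Sigma$ given by $T_-^{-1}$. All these pieces satisfy the stated bounds. $\square$

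Apply Proposition 2.1 to $T^2$ on each $\Sigma^j$, noting that $c$ is preserved. Comparing the limits along even and odd iterates, we obtain the following.

**Corollary 5.1.** *On $\Sigma$ there are real-analytic coordinates $(J,c,Y)=(r,c,R)+\text{negligible}$ in which the return map is exactly*

$$(J,c,Y)\mapsto\big(J,\ c,\ Y+2\nu(J)\big).$$

## 6. Proof of Theorem B

*Step 1. Orbits away from the tip.* Let $r_+<2$, and cover $[r_-,r_+]\times[-\bar c,\bar c]$ by finitely many of the neighbourhoods of Section 5. Take an initial point with $(r,H)$ in this rectangle and $L$ large. By reversibility we may assume that $R^0:=R(0)>0$. By Proposition 4.1, $k(R^0)^2=L+O(1)$.

By Proposition 5.1 and Corollary 5.1, the solution of (10) exists for all $\tau\ge0$. It crosses $\Sigma$ at times $0\le\tau_0<\tau_1<\dots$, where

$$r_n=J+O(e^{-\kappa R_n^2}),\qquad R_n=Y+2n\nu(J)+O(e^{-\kappa R_n^2}). \tag{13}$$

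Set $\tau_{-1}=0$. The interval $[\tau_{n-1},\tau_n]$ has length $O((R^0+n)^2)$. On it, $R=R^0+2n\nu(J)+O(1)$ and $r-J$ is negligible. Hence there is a fixed $n_0$ such that $\lambda\ge L+\kappa n$ on this interval for all $n\ge n_0$.

For the first $n_0$ intervals we use

$$(kR^2)'=2kR(1-\xi)+O(R^3|\Delta|).$$

The first term is nonnegative, and the second has a bounded integral. So $\lambda\ge L-M$ there. Summing over all the intervals, we find

$$\sup_{\tau\ge0}|D|\le Me^{-L},\qquad\int_0^\infty|D|\,d\tau\le MLe^{-L},\qquad\int_0^\infty R\,|D|\,d\tau\le ML^{3/2}e^{-L}. \tag{14}$$

By (11), $\tau=+\infty$ corresponds to a finite time $t_*$, which has the sign of $D$ and satisfies $|t_*|\le MLe^{-L}$. The total variation of $r$ is at most $ML^{3/2}e^{-L}$. Also $D\to0$, so $r$ and $E=r+D$ tend to $J$, and $J<2$.

This proves item 1 for these points, and item 3. The map sending a point to a crossing of $\Sigma$ is an analytic submersion, by transversality. So Corollary 5.1 shows that $J$ is analytic at these points, with $dJ\wedge dH\ne0$.

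*Step 2. Sharpness.* Now let the initial point lie on $\Sigma$, so that $|p|=e^{-L/2}$. We split $J-r=\int_0^\infty r'\,d\tau$ into three parts and use Lemma 5.2.

While $|p|\le1/L$, we have $R-R^0=O(L^{-2})$, $G=O(1/L)$ and $m=\sigma+o(1)$. Hence $\lambda=L+o(1)$. This part lasts a time $(1+o(1))L/(2\sigma)$. On it, $r'=(2+o(1))\sqrt{kL}\,D(0)$ by (11).

The part $1/L\le|p|\le\gamma$ lasts a time $O(\log L)$. It contributes $O(L^{1/2}e^{-L}\log L)$.

At $|p|=\gamma$ we have $R\ge R^0+\kappa$, and so $\lambda\ge L+\kappa\sqrt L$. By (14), applied from that point on, the rest of the orbit contributes $o(e^{-L})$.

Altogether, at points of $\Sigma$,

$$J-E=J-r-D=(1+o(1))\frac{\sqrt k}\sigma\,DL^{3/2},\qquad\frac{\sqrt k}\sigma=\frac1r\sqrt{\frac\pi{2\alpha\nu(r)}}\,.$$

Together with (13), this proves item 4 for the orbits of Step 1.

*Step 3. A monotone quantity near the tip.* By (5), the sets

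$$\mathcal U=\{|r-2|<\epsilon_1,\ |D|<\epsilon_1\}$$

shrink to the tip as $\epsilon_1\to0$. At the tip, using the eccentric anomaly $w$,

$$U=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos w}{1+\cos w}\,dw=\infty .$$

By Fatou's lemma, $\inf_{\mathcal U}U\to\infty$ as $\epsilon_1\to0$. So, for small $\epsilon_1$ and $|H|<\bar c$, we have $|R|\ge1$ in $\mathcal U$. We can then use $r$ as the time, and (7) gives

$$|dD/dr|\le M_0\quad\text{in }\mathcal U. \tag{15}$$

**Lemma 6.1.** *Let $\epsilon_1$ be small. On any arc of orbit with $|H|<\bar c$ contained in $\mathcal U\cap\{r<2,\ D<0\}$, we have $|D(r')|\le4|D(r'')|$ whenever $r'<r''$.*

**Proof.** By Proposition 4.2, $|D|f_D\ge\Lambda$ for $2-\epsilon_1<r<2$ and $-2\epsilon_1<D<0$, where $\Lambda\to\infty$ as $\epsilon_1\to0$. Put $\phi:=(V(r,G)-V(r,0))/\alpha$, so that $|\phi|,|\phi_r|\le M|G|$. Define $\bar D<0$ by

$$f(\bar D,r)=f(D,r)-\phi .$$

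Doubling or halving $D$ changes $f$ by at least $\Lambda\log2$. So $\bar D$ is well defined and lies in $[2D,D/2]$.

Conservation of energy reads $\alpha f(\bar D,r)=R^2/2+V(r,0)-c$. Differentiating along the orbit and using (7), we get

$$f_D(\bar D,r)\frac{d\bar D}{dr}=-(1-\xi)f_D(D,r)+\big[f_r(D,r)-f_r(\bar D,r)\big]-\phi_r .$$

By Proposition 4.2, the bracket is at most $M|D|^{-1/2}|f(D,r)-f(\bar D,r)|$ in absolute value. So the last two terms together are at most $M|G|/\sqrt{|D|}$. On the other hand, (5) gives

$$(1-\xi)f_D\ge\frac{G^2+|D|}2\cdot\frac\Lambda{|D|}\ge\frac{\Lambda|G|}{\sqrt{|D|}} .$$

For $\Lambda\ge M$ we conclude that $|\bar D|$ is a nondecreasing function of $r$. The lemma follows. $\square$

*Step 4. Orbits near the tip.* Fix $r_1\in(2-\epsilon_1,2)$, with $r_1>r_-$, and apply Step 1 with $r_+=r_1$. For $L_\star$ large, this covers the points of $W$ with $r\le r_1$. Consider a point of $W$ with $r>r_1$.

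If $D>0$, follow the orbit in the direction of increasing $r$. Since $0<D\le(1-r/2)^2$, it stays in $\mathcal U\cap\{r<2\}$, where $|R|\ge1$. So it ceases to exist at a finite time, and $r$ tends to some $J\le2$. By (15), $D$ has a limit too. This limit is $0$, since otherwise the orbit would stay in a compact part of the phase space.

If $D\le0$, follow the orbit in the direction of decreasing $r$. By (15), $|D|\le(M_0+1)e^{-L_\star}$ while $r\ge2$. Either the orbit ends at the tip, or it enters $\{r<2,\ D<0\}$. In the second case, Lemma 6.1 keeps $|D|\le4(M_0+1)e^{-L_\star}$ while $r\ge r_1$. So the orbit either collides with $J\ge r_1$, or reaches $r=r_1$ at a point covered by Step 1. This completes item 1.

The same argument applies with $r_1$ arbitrarily close to $2$, provided the initial point is close enough to the tip. Hence $J\to2$ and $J-E\to0$ at the tip. At the other points of $\mathcal S$, the convergence $J-E\to0$ follows from item 3.

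*Step 5. Conclusion.* The sign of $t_*$ is locally constant on $W$, because $R\ne0$ there and $D$ vanishes in $W$ only for $r>2$, where $D\le0$. So $J$ is constant along the arcs of orbits in $W$.

If $J<2$ at a point, its orbit eventually enters a region covered by Step 1, with $r_0=J$. So do the nearby orbits. This gives item 4, the analyticity of $J$, and $dJ\wedge dH\ne0$.

If $J=2$ at a point, its orbit comes arbitrarily close to the tip. Continuous dependence on the data and Step 4 then show that $J$ is continuous at that point.

It remains to see that $\{J=2\}$ is a null set. Fix the energy, the sign of $R$, and a value $r'\ne2$. Let $\mathcal Z$ be the set of points of the sphere which, with these data, lie in $W$ and have $J=2$. By Step 4, their orbits stay in $\mathcal U$. With $r$ as the time, the motion on the sphere is Hamiltonian, so it preserves area. By (15), at time $r$ it carries $\mathcal Z$ into $\{|D|\le M_0|2-r|\}$. The area of this set tends to $0$ as $r\to2$. Hence $\mathcal Z$ has zero area, and Fubini's theorem ends the proof. $\square$

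## Appendix A. The elliptic integral $f$

In (6) put $u=1+z$, $x=1-e$ and $\delta=r-1-e$. Then $D=-x\delta$, $r=2-x+\delta$, and

$$f=\frac1\pi\int_0^2\frac{w\,du}{\sqrt{u(2-u)\,Q}},$$

where

$$w=2-x-(1-x)u,\qquad Q=\delta^2+2Bu+(1-x)^2u^2,\qquad B=\delta+x(2-x).$$

**Proof of Proposition 4.1.** Near $(D,r)=(0,r_0)$, the functions $x$ and $\delta=-D/x$ are analytic. At $D=0$ we have $x=2-r$ and $B=\sigma^2$. Put

$$S=B+\sqrt{B^2-e^2\delta^2},\qquad\zeta=\delta^2/S .$$

Then $Q=(u+\zeta)(e^2u+S)$, and

$$f=\int_0^2\frac{h(u)\,du}{\sqrt{u(u+\zeta)}},\qquad h(u):=\frac w{\pi\sqrt{(2-u)(e^2u+S)}} .$$

Choose $u_0>0$ so that $h$ is holomorphic and bounded for $|u|\le5u_0$ and complex $(D,r)$ near $(0,r_0)$. The integral over $[u_0,2]$ is analytic in $(D,r)$.

On $[0,u_0]$ substitute

$$u=\frac14\Big(z+\frac{\zeta^2}z-2\zeta\Big),\qquad\zeta\le z\le z_0:=\big(\sqrt{u_0}+\sqrt{u_0+\zeta}\big)^2 .$$

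This turns $du/\sqrt{u(u+\zeta)}$ into $dz/z$. Expand $h\big((z+z'-2\zeta)/4\big)=\sum h_{ij}z^iz'^j$ on $|z|,|z'|\le8u_0$. Setting $z'=\zeta^2/z$ and integrating term by term, we obtain

$$\log\frac{z_0}\zeta\,\sum_jh_{jj}\zeta^{2j}+\sum_{i\ne j}h_{ij}\,\frac{z_0^i(\zeta^2/z_0)^j-\zeta^{i+j}}{i-j}.$$

Since $z_0$ is close to $4u_0$, both series converge uniformly for complex $(D,r)$ near $(0,r_0)$. Finally,

$$\log\frac1\zeta=2\log\frac1{|D|}+\log(x^2S).$$

This gives the stated form, with $a(0,r)=2h(0)|_{D=0}=r/(\pi\sigma)=1/(\pi\nu)$. $\square$

**Proof of Proposition 4.2.** Here $0<\delta<x\le2-r+\sqrt{|D|}$, so we may assume that $x$ is small. In the variables $(x,\delta)$,

$$\partial_D=-\frac{Z_1}{x+\delta},\qquad\partial_r=\frac{Z_2}{x+\delta},\qquad Z_1:=\partial_x+\partial_\delta,\qquad Z_2:=\delta\,\partial_\delta-x\,\partial_x .$$

A direct computation gives $-Z_1(wQ^{-1/2})=\mathcal PQ^{-3/2}$, where

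$$\mathcal P=(1-u)Q+w\big(\delta+u\,(3-2x-(1-x)u)\big).$$

For $0\le u\le1$ we have $\mathcal P\ge\delta+u$ and $Q\asymp\delta^2+xu+u^2$. The operator $Z_2$ multiplies each monomial in $(x,\delta,u)$ by an integer, and each monomial of $\mathcal P$ contains $\delta$ or $u$. Hence $|Z_2\mathcal P|\le M\mathcal P$. In the same way, $|Z_2Q|\le MQ$.

For $1\le u\le2$ we have $Q\ge1/4$, so this range contributes a bounded amount to $Z_1f$ and to $Z_2Z_1f$. Therefore

$$-Z_1f=A+O(1),\qquad|Z_2Z_1f|\le M(A+1),\qquad A:=\frac1\pi\int_0^1\frac{\mathcal P\,Q^{-3/2}\,du}{\sqrt{u(2-u)}} .$$

On $0\le u\le\delta^2/x$ we have $Q\le M\delta^2$ and $\mathcal P\ge\delta$. So $A\ge\kappa/(\delta\sqrt x)$, which is large. It follows that

$$f_D\ge\frac A{4x}\ge\frac\kappa{|D|\sqrt x},$$

which is the first inequality. Since $|Z_2(x+\delta)|\le x+\delta$, it also follows that $|Z_2f_D|\le Mf_D$. Thus $|f_{rD}|\le Mf_D/x$, and $x\ge\sqrt{|D|}$ gives the second inequality. $\square$
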